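\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\toward}{\rightharpoonup}
\newcommand{\of}{\subseteq}
\newcommand{\cat}{{}^\frown}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Ehrenfeucht--Mostowski models embed into their own $L$]{Every Ehrenfeucht--Mostowski model of ZFC embeds into its own constructible universe}
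\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins proved that every countable model of set theory $M$ admits an embedding $j:M\to L^M$. I show that $j$ can be made to respect rank and inclusion, and so to take ordinals to ordinals, which answers a question of his. The same holds for every Ehrenfeucht--Mostowski model of $\ZFC$ in a countable language, whatever its cardinality. If $0^\sharp$ exists, the method determines exactly which transitive models, sets or proper classes, embed into their own constructible universe. It follows that $L[0^\sharp]$ is isomorphic to a submodel of $L$ if and only if $0^{\sharp\sharp}$ exists, and that some inner model with a measurable cardinal is isomorphic to a submodel of $L$ if and only if $0^\dagger$ exists. Finally, if $0^\sharp$ exists and global choice holds, then although $V$ does not embed into $L$, it has the form $M[0^\sharp]$ for an inner model $M$ that does.
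\end{abstract}

\maketitle

\section{Introduction}

Hamkins \cite{Ham13} proved that a countable model of set theory $M$ always has an \emph{embedding} $j:M\to L^M$, that is, a map satisfying $x\in y\Leftrightarrow j(x)\in j(y)$. No value of his embedding is an ordinal, and he asked whether ordinals can instead be sent to ordinals. In this article I strengthen the conclusion of his theorem and weaken its hypothesis of countability.

Say that $j$ \emph{respects rank} if $j(\rank x)=\rank j(x)$, and that it \emph{respects inclusion} if $x\of y\Leftrightarrow j(x)\of j(y)$. The ordinals are the fixed points of the rank function, so an embedding that respects rank takes ordinals to ordinals. An \emph{Ehrenfeucht--Mostowski model} is one that is generated, in some countable expansion of its language, by a linearly ordered family of indiscernibles, called its \emph{skeleton}. Countable models are the degenerate case in which no indiscernibles are needed. Every consistent extension of $\ZFC$ has such models with any prescribed skeleton \cite{EM56}.

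\begin{maintheorem}\label{M1}
Suppose that $M$ is a countable model of set theory, or an Ehrenfeucht--Mostowski model of $\ZFC$ of any cardinality. Then there is an embedding $j:M\to L^M$ that respects rank and inclusion.
\end{maintheorem}

Already for countable transitive models, the inclusion order here cannot be replaced by either of its lattice operations (observation \ref{O.lattice}).

For transitive models there is an exact result. Call $M$ \emph{patterned} if each $x\in M$ can be given a color $n_x\in\omega$ and a finite set $s_x$ of true ordinals, so that the truth of $x\in y$ depends only on $n_x$, $n_y$ and the way in which $s_x$ and $s_y$ are interleaved. Every submodel of an Ehrenfeucht--Mostowski model with a well-ordered skeleton is patterned.

\begin{maintheorem}\label{M2}
Assume that $0^\sharp$ exists. For a transitive model of set theory $M$, whether a set or a proper class, the following are equivalent.
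\begin{enumerate}
\item $M$ embeds into $L$.
\item $M$ embeds into $L^M$.
\item $M$ has an embedding into $L^M$ that respects rank.
\item $M$ is patterned.
\end{enumerate}
The implication $(4)\Rightarrow(3)$ does not need $0^\sharp$, whereas $(2)\Rightarrow(4)$ for $M=L$ implies that $0^\sharp$ exists.
\end{maintheorem}

Hamkins suggested that the Silver indiscernibles might be of use in embedding proper classes into $L$. They cannot do this for $V$ itself, but they do it for many inner models that are far from constructible.

\begin{maintheorem}\label{M3}\
\begin{enumerate}
\item If $0^\sharp$ exists and $r$ is a real, then $L[r]$ embeds into $L$ if and only if $r^\sharp$ exists. In particular, $L[0^\sharp]$ embeds into $L$ if and only if $0^{\sharp\sharp}$ exists.
\item Some inner model of $\ZFC$ with a measurable cardinal embeds into $L$ if and only if $0^\dagger$ exists.
\item If $\kappa$ is measurable, then some inner model elementarily equivalent to $V_\kappa$ embeds into $L$.
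\item If $0^\sharp$ exists and global choice holds, then $V=M[0^\sharp]$ for some inner model $M$ of $\ZFC$ that embeds into $L$.
\end{enumerate}
\end{maintheorem}

Hamkins also showed that countable models are compared under embeddability just as their ordinals are, and that they are pre-well-ordered. This too has an uncountable form.

\begin{maintheorem}\label{M4}
Suppose that $M\models\ZFC$ is patterned or is an Ehrenfeucht--Mostowski model, and that $N$ is any model of set theory. Then $M$ embeds into $N$ if and only if $\Ord^M$ order-embeds into $\Ord^N$. The patterned set models of $\ZFC$, of all cardinalities together, are well-quasi-ordered by embeddability.
\end{maintheorem}

The closest earlier work on uncountable models is mostly negative. Fuchs, Gitman and Hamkins \cite{FGH17} construct from $\diamondsuit$ and the consistency of $\ZFC$ a family of $2^{\omega_1}$ pairwise incomparable $\omega_1$-like models. From a Mahlo cardinal they obtain a forcing extension of $L$ with a transitive $\omega_1$-like model that does not embed into its own constructible universe. Magidor observed that $V$ does not embed into $L$ if every set has a sharp (see \cite{Ham13}), and the same conclusion from $0^\sharp$ alone was announced by Hamkins in joint work with Magidor, Woodin and others \cite{Ham15}. On the positive side, the method of \cite{Ham22} transfers theorems about countable models to the pseudo-countable models, but the uncountable models of that kind all have nonstandard natural numbers.

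The proof has three steps. I first reduce the construction of an embedding to the construction of a much looser object, which I call a tracing. I then obtain a tracing from a pattern whose supports have been placed among the ordinals of $M$. The pattern need not be constructible, but each set will have to carry only a finite part of it. The last step is to place the supports.

As in \cite{Ham13}, a \emph{model of set theory} is a model of $\KP$. I include the foundation scheme, and also the axiom of infinity, since where infinity fails $V=L$ holds. For $\Sigma$-recursion and the basic theory of $L$ in $\KP$, see \cite{Bar75}. Models are sets, possibly ill-founded, or else transitive proper classes. Assertions about classes are made in G\"odel--Bernays set theory with choice for sets. Main theorems \ref{M1}, \ref{M2} and \ref{M4} are proved in section \ref{S.main}, and main theorem \ref{M3} in section \ref{S.inner}.

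\section{Patterned models}

For finite subsets $s,s'$ of a linear order, let $\tp(s,s')$ be the pair of sets of positions that $s$ and $s'$ occupy in the increasing enumeration of $s\cup s'$. This is a hereditarily finite set. I identify finite subsets of a linear order with increasing tuples.

\begin{definition}
A \emph{pattern} $P$ consists of natural numbers $d_n$ for $n<\omega$ and a set $R$ of triples $(m,n,\tau)$, where $\tau$ is the type of a $d_m$-element set and a $d_n$-element set. For a linear order $I$, the digraph $P(I)$ has vertices $(n,s)$ with $s\in[I]^{d_n}$, and edges
$$(m,s)\toward(n,s')\quad\Longleftrightarrow\quad (m,n,\tp(s,s'))\in R.$$
The vertex $v=(n,s)$ has \emph{color} $\col v=n$ and \emph{support} $s$.
\end{definition}

Since the size of a support can be absorbed into the color, $M$ is patterned exactly when it has an embedding $x\mapsto(n_x,s_x)$ into $P(\Ord)$ for some pattern $P$. The notion is an instance of Shelah's representation of a structure over an index model \cite{She10}.

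The form of the definition of an Ehrenfeucht--Mostowski model that I use is as follows. There are an infinite linear order $I$ and functions $f_n:[I]^{d_n}\to M$, for $n<\omega$, whose ranges cover $M$, such that the truth of $\varphi(f_{n_1}(s_1),\dots,f_{n_k}(s_k))$ in $M$ depends only on $\varphi$, the numbers $n_i$ and the interleaving of the $s_i$. For a countable model one takes every $d_n=0$. For a proper class $M$, I require that $I\of\Ord$, and ask for indiscernibility only for the formulas $x\in y$ and $x\of y$.

Such a model has an associated pattern $P$, which records when $f_m(s)\in f_n(s')$. Choosing a representation of each element embeds $M$ into $P(I)$, so $M$ is patterned if $I$ is well-ordered. By recording in the same way when $f_m(s)\of f_n(s')$, we obtain a second relation $\sqsubseteq$ on $P(J)$ for every linear order $J$. Any three supports can be copied order-isomorphically into $I$. Consequently $\sqsubseteq$ is a pre-order, $\sqsubseteq$-equivalent vertices have the same edges, and
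\begin{equation}\label{E.mono}
w\toward v\sqsubseteq v'\quad\text{implies}\quad w\toward v'.
\end{equation}

\begin{lemma}\label{L.basic}
Suppose that $M$ is patterned.
\begin{enumerate}
\item If $X\of M$ is an infinite set, then there are at most $|X|$ sets of the form $\{y\in X\mid y\in^M x\}$ or $\{y\in X\mid x\in^M y\}$ with $x\in M$.
\item If $\lambda$ is uncountable and regular and $Y\of M$ has size $\lambda$, then there are distinct $y_\xi\in Y$, for $\xi<\lambda$, such that for every $x\in M$ the truth value of $y_\xi\in^M x$ is eventually constant. If $Y\of\Ord^M$, the sequence can be taken strictly monotone.
\item If $M$ is a set, then $\Ord^M$ is a countable union of scattered orders, that is, of orders containing no copy of $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $S$ be the union of the supports of the elements of $X$. Both sets are determined by $n_x$ and the positions of the elements of $s_x$ relative to $S$. Since $S$ is well-ordered, there are at most $|X|$ such positions.

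For (2), every $\lambda$-sequence of ordinals has a constant or strictly increasing subsequence of length $\lambda$. So we may choose distinct $y_\xi$ of one color, such that each coordinate of $s_{y_\xi}$ is constant or strictly increasing in $\xi$. Then $\tp(s_{y_\xi},s_x)$ is eventually constant for every $x$. If the $y_\xi$ are ordinals of $M$, then each of them lies above all sufficiently late terms or below all sufficiently late terms. One alternative occurs $\lambda$ times, and we may thin out to a monotone sequence.

For (3), suppose that $Q\of\Ord^M$ is a copy of $\Q$ of a single color. Given an irrational cut of $Q$, choose an increasing sequence $\seq{x_k\mid k<\omega}$ cofinal in its lower part, with each coordinate of $s_{x_k}$ constant or strictly increasing. Record for each coordinate which of these occurs, and its supremum. This record determines the eventual value of $\tp(s_y,s_{x_k})$ for every $y\in Q$, and hence determines the cut. But a countable set of ordinals has countable closure, so there are only countably many records, a contradiction.
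\end{proof}

By (1), a patterned transitive model has only countably many reals. Thus main theorem \ref{M2} includes the fact that $V$ does not embed into $L$ when $0^\sharp$ exists.

\section{Embeddings that respect rank and inclusion}

An embedding must assign to $x$ a single object that behaves correctly both as an element and as a set. In a tracing these two jobs are done by different objects.

\begin{definition}
Let $M$ and $N$ be models of set theory. A \emph{tracing} of $M$ in $N$ consists of maps $t,h:M\to L^N$ and a strictly increasing $g:\Ord^M\to\Ord^N$, such that $t(x),h(x)\in L^N_{g(\rank x)}$ and
$$y\in x\quad\Longleftrightarrow\quad t(y)\in h(x).$$
It is \emph{monotone} if $x\of y$ implies $h(x)\of h(y)$.
\end{definition}

\begin{theorem}\label{T.collapse}
If $M$ has a tracing in $N$, then there is an embedding $j:M\to L^N$ that respects rank. If the tracing is monotone, then $j$ also respects inclusion.
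\end{theorem}

The construction adapts the modified Mostowski collapse of \cite{Ham13}, where each set receives a private marker that identifies it. A private marker destroys all proper inclusions, so here each set will receive an initial segment of a partial order of markers.

\begin{proof}
Work at first in $L^N$. A \emph{label} of level $\gamma$ is a triple $c=(\gamma,a,A)$ with $a,A\in L_\gamma$. For labels $c'=(\gamma',a',A')$ and $c=(\gamma,a,A)$, define
\begin{align*}
c'\toward c\quad&\Longleftrightarrow\quad \gamma'<\gamma\text{ and }a'\in A,\\
c'\preceq c\quad&\Longleftrightarrow\quad \gamma'<\gamma,\ \text{ or }c'=c,\ \text{ or }(\gamma'=\gamma\text{ and }A'\subsetneq A).
\end{align*}
The relation $\preceq$ is a partial order. Fix a $\Sigma_1$-definable injection $o:L\to\Ord$, and let $\nu_\gamma$ be the supremum of $o(c)+1$ over the labels of level $\gamma$. Define $\beta_0=0$ and $\beta_{\gamma+1}=\beta_\gamma+\omega\cdot(\nu_\gamma+\nu_\gamma)$, taking suprema at limits. For $c$ of level $\gamma$, let
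$$m(c)=\beta_\gamma+\omega\cdot o(c)+1\qquad\text{and}\qquad e(c)=\beta_\gamma+\omega\cdot(\nu_\gamma+o(c)).$$
Both maps are injective, $e(c)$ is a limit ordinal, and for $c,c'$ of level $\gamma$ we have
$$\beta_\gamma<m(c)<e(c')<\beta_{\gamma+1}.$$

A \emph{node} of level $\gamma$ is a quadruple $v=(c,r,\ell,\sigma)$, where $c$ and $r$ are labels of level $\gamma$, $\ell$ is a label with $e(\ell)\leq e(r)$, and $\sigma\in\{0,1\}$. When $\sigma=0$, I require that $\ell$ have level less than $\gamma$. Write $c_v=c$, and let
$$O(v)=e(\ell)\ \cup\ \{e(c')\mid c'\toward c\}\ \cup\ \bigl(\{\xi+1\mid\xi<e(r)\}\setminus\{m(c')\mid c'\not\preceq c\}\bigr).$$
By $\Sigma$-recursion on levels, define
$$\pi(v)=\begin{cases}O(v)&\text{if }\sigma=0,\\
O(v)\cup\bigl\{\{m(c')\}\mid c'\preceq c\bigr\}\cup\{\pi(w)\mid c_w\toward c\}&\text{if }\sigma=1.\end{cases}$$
I claim that
\begin{enumerate}
\item[(a)] $\pi(v)$ is infinite and has rank $e(r)$;
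\item[(b)] $\pi(v)$ is not an ordinal;
\item[(c)] $\pi(v)$ determines $c_v$.
\end{enumerate}
For (a), every element of $\pi(v)$ has rank less than $e(r)$, by induction, and $\pi(v)$ contains $\xi+2$ for every $\xi<e(r)$. For (b), if $\sigma=1$ then $\pi(v)$ has the non-ordinal element $\{m(c)\}$, and if $\sigma=0$ then $\pi(v)$ omits $\beta_\gamma$, which is below its rank. For (c), note that $\sigma=0$ exactly when $\pi(v)\of\Ord$. In that case $e(\ell)<\beta_\gamma$, and so $m(c')\in\pi(v)$ if and only if $c'\preceq c$. If $\sigma=1$, then $\{m(c')\}\in\pi(v)$ if and only if $c'\preceq c$, since $\{m(c')\}$ is neither an ordinal nor infinite. Either way we recover $\{c'\mid c'\preceq c\}$, whose greatest element is $c$.

Now step outside $N$. For $x\in M$, let $c(x)=(g(\rank x),t(x),h(x))$. By the definition of a tracing, this is a label and
$$y\in x\quad\Longleftrightarrow\quad c(y)\toward c(x).$$
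Let $\delta_x\leq\rank x$ be the least ordinal not in $x$. Let $\sigma_x$ be $0$ if $x$ is a set of ordinals and $1$ otherwise. If $x$ is not an ordinal, then
$$v_x=(c(x),c(\rank x),c(\delta_x),\sigma_x)$$
is a node, because $\sigma_x=0$ implies $\delta_x<\rank x$. Define
$$j(x)=\begin{cases}e(c(x))&\text{if $x$ is an ordinal,}\\ \pi(v_x)&\text{otherwise.}\end{cases}$$
Then $j$ is strictly increasing on the ordinals and takes them to limit ordinals. It takes non-ordinals to non-ordinals by (b), and it respects rank by (a).

Let us check that $j(y)\in j(x)$ if and only if $y\in x$. When $x$ is an ordinal, this follows from what was just said. Suppose that $x$ is not an ordinal. If $y$ is an ordinal, then the limit ordinal $j(y)$ belongs to $j(x)$ if and only if $j(y)<j(\delta_x)$ or $c(y)\toward c(x)$. This says that $y<\delta_x$ or $y\in x$, which is equivalent to $y\in x$. If $y$ is not an ordinal and $y\in x$, then $\sigma_x=1$ and $\pi(v_y)\in\pi(v_x)$. Conversely, if the infinite non-ordinal $j(y)$ belongs to $j(x)$, then it is $\pi(w)$ for some node $w$ with $c_w\toward c(x)$. By (c) we have $c_w=c(y)$, and so $y\in x$. Thus $j$ is an embedding. It is injective by extensionality.

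Any embedding reflects inclusion. Suppose finally that the tracing is monotone and $x\subsetneq y$. If $x$ is an ordinal, then $x\leq\delta_y$ and $j(x)\of j(\delta_y)\of j(y)$. If $y$ is an ordinal and $x$ is not, then $\sigma_x=0$ and $j(x)\of j(\rank x)\of j(y)$. Suppose that neither is an ordinal. We have $h(x)\subsetneq h(y)$, since $t(z)\in h(y)\setminus h(x)$ for $z\in y\setminus x$. Hence $c(x)\preceq c(y)$, and $c'\toward c(x)$ implies $c'\toward c(y)$. Also $\delta_x\leq\delta_y$, $\rank x\leq\rank y$ and $\sigma_x\leq\sigma_y$. So each term in the definition of $\pi(v_x)$ is included in the corresponding term for $\pi(v_y)$.
\end{proof}

One cannot go on to preserve unions or intersections.

\begin{observation}\label{O.lattice}
Suppose that $M$ is an $\omega$-model with a subset of $\omega$ not in $L^M$. If an embedding $j:M\to L^M$ takes ordinals to ordinals, then it preserves neither binary unions nor binary intersections.
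\end{observation}

\begin{proof}
Let $a_n=j(n)$, and let $Y_n$ be the set of natural numbers with the same parity as $n$. If $j$ preserves unions, then $a_{n+1}\setminus a_n\of j(\{n\})\of j(Y_n)$, and so $a_{n+1}$ is the least ordinal above $a_n$ that is not in $j(Y_n)$. If $j$ preserves intersections, then $j(Y_{n+1})\cap a_{n+1}=j(Y_{n+1})\cap a_n$, and so $a_{n+1}$ is the least ordinal above $a_n$ that is in $j(Y_{n+1})$. In either case $\seq{a_n\mid n<\omega}$ can be defined by recursion in $L^M$ from $a_0$, $j(Y_0)$ and $j(Y_1)$. But then every $x\of\omega$ in $M$ is in $L^M$, since $x=\{n\mid a_n\in j(x)\}$.
\end{proof}

\section{From patterns to tracings}

Consider the alphabet consisting of the symbols $-\alpha$ for $\alpha\in\Ord^M$, in reverse order, followed by the rational numbers, followed by the symbols $+\alpha$ for $\alpha\in\Ord^M$. Let $J(M)$ consist of the truly finite sequences from this alphabet. Order it lexicographically, with a sequence preceding its proper extensions.

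\begin{definition}
A \emph{placement} of $M$ is an embedding $u:M\to P(J(M))$, for some pattern $P$, such that for every $\alpha\in\Ord^M$ the ordinals occurring in the supports of the $u(x)$ with $\rank x\leq\alpha$ are bounded in $\Ord^M$. It is \emph{monotone} if $M$ is an Ehrenfeucht--Mostowski model with associated pattern $P$ and $x\of y$ implies $u(x)\sqsubseteq u(y)$.
\end{definition}

A countable model has a monotone placement in which all supports are empty.

\begin{theorem}\label{T.trace}
If $M$ has a placement and $\Ord^M$ order-embeds into $\Ord^N$, then $M$ has a tracing in $N$. The tracing can be taken monotone if the placement is monotone and either $N\models\ZF$ or every $d_n=0$.
\end{theorem}

\begin{proof}
The bounds in the definition of a placement can be given by a weakly increasing function $b:\Ord^M\to\Ord^M$. For a proper class, take suprema. For a set, let $\seq{\alpha_\eta\mid\eta<\theta}$ be increasing and cofinal in $\Ord^M$ with $\theta$ regular, choose increasing bounds for the $\alpha_\eta$ by recursion, and give $\alpha$ the bound of the first $\alpha_\eta\geq\alpha$.

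Let $f:\Ord^M\to\Ord^N$ be order-preserving, and let $\lambda(\alpha)=f(b(\alpha))+\omega\cdot2$, computed in $N$. Let $J$ be the linear order obtained by interpreting the definition of $J(N)$ inside $L^N$, so that it may include nonstandard sequences. By applying $f$ to the ordinals in the supports, we may regard the placement as an embedding $u:M\to P(J)$. Write $u(x)=(n_x,s_x)$.

Let $R_n$ consist of those triples in $R$ whose two colors are at most $n$. This is a hereditarily finite set, and so belongs to $L^N$, however complicated $R$ may be. Define
$$t(x)=(n_x,R_{n_x},s_x)\in L^N_{\lambda(\rank x)}.$$
In $L^N$, call $(m,T,s')$ a \emph{tag} if $m\in\omega$, $T$ is hereditarily finite and $s'$ is a finite subset of $J$. For a vertex $v=(n,s)$ of $P(J)$, let $H_0(v)$ be the class of tags $(m,T,s')$ such that
$$(m,n,\tp(s',s))\in T\cup R_n.$$
Since $R_m\cup R_n=R_{\max(m,n)}$, the assignment $H=H_0$ satisfies
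\begin{equation}\label{E.correct}
t(y)\in H(v)\quad\Longleftrightarrow\quad u(y)\toward v\qquad\text{for all $y\in M$ and $v\in P(J)$.}
\end{equation}
Let $h(x)=H(u(x))\cap L^N_{\lambda(\rank x)}$. If $y\in x$, then $t(y)\in L^N_{\lambda(\rank x)}$, and so \eqref{E.correct} gives $y\in x\Leftrightarrow t(y)\in h(x)$. The set $h(x)$ is definable over $L^N_{\lambda(\rank x)}$. Thus $t$, $h$ and $g(\alpha)=\lambda(\alpha)+1+f(\alpha)$ form a tracing.

In the monotone case I use a different $H$, defined by external recursion on the color. For $v$ of color $n$, let
$$H(v)=\Biggl(\ \bigcup_{\substack{w\sqsubseteq v\\ \col w=n}}H_0(w)\ \cup\bigcup_{\substack{w\sqsubseteq v\\ \col w<n}}H(w)\Biggr)\ \cap\bigcap_{\substack{v\sqsubseteq w\\ \col w<n}}H(w),$$
where $w$ ranges over $P(J)$ and an empty intersection is ignored. By \eqref{E.mono} and induction, \eqref{E.correct} still holds.

I claim that $v\sqsubseteq v'$ implies $H(v)\of H(v')$, by induction on the larger color $n$. If both have color $n$, then passing from $v$ to $v'$ adds terms to the unions and removes terms from the intersection. If only $v$ has color $n$, then $H(v')$ is a term of the intersection defining $H(v)$. If only $v'$ has color $n$, then $H(v)$ is a term of the second union defining $H(v')$, and by induction it is included in every term of the intersection. This proves the claim. Since $\lambda$ is weakly increasing, the map $h$ defined as before from the new $H$ is monotone.

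It remains to locate $h(x)$. If every $d_n=0$, then $H(v)$ is a finite Boolean combination of classes $H_0(w)$, and the same $g$ works. Suppose that $N\models\ZF$. The relation $\sqsubseteq$ on colors up to $n$ is given by a finite table, so for each standard $n$ the classes $H(v)$ with $\col v=n$ are uniformly definable in $L^N$. Hence $h(x)\in L^N$ by separation, and we may take $g(\alpha)=\lambda(\alpha)^++f(\alpha)$, with the successor cardinal computed in $L^N$.
\end{proof}

\section{Placing the supports}

The supports of a pattern come from a linear order that may have no evident relation to $\Ord^M$. I now move them into $J(M)$. When $M$ is a set, fix throughout this section an increasing cofinal sequence $\seq{\alpha_\eta\mid\eta<\theta}$ in $\Ord^M$, with $\theta$ regular. A union of fewer than $\theta$ bounded subsets of $\Ord^M$ is bounded. All cardinalities are computed externally.

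\begin{lemma}\label{L.well}
If $M$ is patterned, and is either transitive or a model of $\ZFC$, then $M$ has a placement.
\end{lemma}

\begin{proof}
If $M$ is a proper class, replace each ordinal $i$ in a support by $\seq{+i}$; the bounds exist by replacement. So suppose that $M$ is a set. Let $M_\alpha$ consist of its elements of rank at most $\alpha$, let $S_\alpha$ be the union of their supports, and let $S=\bigcup_\alpha S_\alpha$. It suffices to find an order-embedding $q:S\to J(M)$ that uses only boundedly many ordinals on each $S_\alpha$.

For every $\alpha$, some ordinal of $M$ has at least $|M_\alpha|+\aleph_0$ predecessors, and hence at least $|S_\alpha|$. If $M\models\ZFC$, this is because $M$ well-orders its $V_{\alpha+1}$. If $M$ is transitive, then $|M_\alpha|\leq|\alpha|+\aleph_0$ by induction, using extensionality and lemma \ref{L.basic}(1). In particular, $|S|\leq|\Ord^M|$.

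For each infinite regular $\lambda\leq|\Ord^M|$, fix a strictly increasing sequence $\seq{a^\lambda_\xi\mid\xi<\lambda}$ in the alphabet. For $\lambda=\omega$, use rational numbers. For $\lambda>\omega$, use a monotone sequence of ordinals of $M$ from lemma \ref{L.basic}(2), with the appropriate sign. Take it below the first $\alpha_\eta$ having at least $\lambda$ predecessors, if there is one. Thus, whenever some ordinal of $M$ has at least $\mu$ predecessors, the ordinals in all the sequences $a^\lambda$ with $\lambda\leq\mu$ have a common bound.

Let $\mu_\eta=\max(\theta,|S_{\alpha_\eta}|)$. I define an order-embedding $q_K:K\to J(M)$ for each nonempty convex $K\of S$, by recursion on its order type. If $K$ is a singleton, use the empty sequence. If $K$ has a greatest element $i$ and some other element, let $q_K(i)=\seq1$, and let $q_K(i')=\seq0\cat q_{K\setminus\{i\}}(i')$ for $i'<i$. Otherwise, let $\lambda$ be the cofinality of $K$, and divide $K$ into consecutive nonempty bounded convex pieces $K_\xi$, for $\xi<\lambda$, so that
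$$K\cap S_{\alpha_\eta}\of K_0\qquad\text{whenever }\mu_\eta<\lambda.$$
This is possible because, if there is any such $\eta$, then $\theta<\lambda$, and the union of the sets in question has size less than $\lambda$. Let
$$q_K(i)=\begin{cases}\seq0\cat q_{K_0}(i)&\text{if }i\in K_0,\\ \seq{1,a^\lambda_\xi}\cat q_{K_\xi}(i)&\text{if }i\in K_\xi\text{ and }\xi>0.\end{cases}$$

Let $q=q_S$. By induction, if $i\in S_{\alpha_\eta}$, then $q(i)$ uses the sequence $a^\lambda$ only when $\lambda\leq\mu_\eta$. If some ordinal of $M$ has at least $\theta$ predecessors, then some ordinal has at least $\mu_\eta$ predecessors, and we have the desired bound. If not, then $\theta$ is uncountable and $|S_{\alpha_\eta}|<\theta$. So $q$ uses fewer than $\theta$ ordinals on $S_{\alpha_\eta}$, and again they are bounded.
\end{proof}

When the skeleton is not well-ordered, this recursion is unavailable. Instead I use the well-orders in $M$ to copy intervals of the skeleton into its ordinals.

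\begin{lemma}\label{L.EM}
Every Ehrenfeucht--Mostowski model of $\ZFC$ has a monotone placement.
\end{lemma}

\begin{proof}
For a proper class, again replace $i$ by $\seq{+i}$. Let $M$ be a set, with skeleton $I$ and generating functions $f_n$. Call a coordinate of $f_n$ \emph{essential} if changing that coordinate alone, in an increasing tuple, changes the value. By indiscernibility this does not depend on the tuples concerned. Two tuples that agree at the essential coordinates give the same value, since each can be moved to their coordinatewise minimum, one coordinate at a time from left to right. Let $S_\alpha$ be the set of $i\in I$ that occur at an essential coordinate in some expression $f_n(s)$ of rank at most $\alpha$, and let $S=\bigcup_\alpha S_\alpha$.

I claim first that $S_\alpha$ is a finite disjoint union of convex subsets of $I$, each having a strictly monotone map into a bounded part of $\Ord^M$. Let $w=f_l(p)$ be an injection, in $M$, of $V_{\alpha+1}$ into an ordinal. The finite set $p$ divides the rest of $I$ into finitely many intervals. It suffices to consider an infinite such interval $K$ that meets $S_\alpha$. Take $f_n(s)$ of rank at most $\alpha$ with an essential coordinate in $K$, and take $a\in K$ with at least $d_n$ points of $K$ on each side.

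Let $K^+$ consist of the $i\geq a$ in $K$ with at least $d_n$ points of $K$ above them. For $i\in K^+$, form $s^i$ by moving those coordinates of $s$ that lie in $K$, as follows. The last essential one goes to $i$, those before it go to fixed places in $K$ below $a$, and those after it go to any places in $K$ above $i$. The value $x_i=f_n(s^i)$ does not depend on this last choice. Since $\tp(s^i,p)=\tp(s,p)$, it lies in the domain of $w$, and so $i\in S_\alpha$. For $i<i'$ in $K^+$, we may choose $s^i$ and $s^{i'}$ to differ in just one coordinate, which is essential. Then $x_i\neq x_{i'}$, and the interleaving of $s^i$, $s^{i'}$ and $p$ is the same for all such pairs. Hence $i\mapsto w(x_i)$ is strictly monotone on $K^+$. A symmetric argument, using the first essential coordinate in $K$, handles the $i<a$ with at least $d_n$ points of $K$ below them. Only finitely many points of $K$ remain, and the claim follows.

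By numbering the pieces and choosing signs, we obtain an order-embedding $q_\alpha:S_\alpha\to J(M)$ whose values have length two and use only boundedly many ordinals.

Next I combine these maps. Say that $i,i'\in S$ are equivalent if the closed interval of $I$ between them is included in some $S_\alpha$. The equivalence classes are convex, and each $S_\alpha$ meets only finitely many of them. A chain of finite sets has countable union, so there are countably many classes. Assign positive rationals $r_E$ to the classes $E$ in an order-preserving way, and choose points $p_E\in E$. For $i\in E$, let $\eta(i)$ be the least $\eta$ for which $S_{\alpha_\eta}$ includes the closed interval between $p_E$ and $i$. Define
$$q(i)=\seq{r_E,\pm\alpha_{\eta(i)}}\cat q_{\alpha_{\eta(i)}}(i),$$
with the negative sign exactly when $i<p_E$. Since $\eta(i)$ weakly increases as $i$ moves away from $p_E$, the map $q:S\to J(M)$ is order-preserving. If $C$ is one of the convex pieces of $S_{\alpha_\zeta}$ and $i_0\in C$, then $\eta(i)\leq\max(\eta(i_0),\zeta)$ for all $i\in C$. So $\eta$ is bounded below $\theta$ on $S_{\alpha_\zeta}$, and therefore $q$ uses only boundedly many ordinals there.

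It remains to dispose of the inessential coordinates. Enlarge $I$ to $I'$ by adding a copy of $\omega$ at the beginning and another immediately after each point. Extend $q$ by sending the $k$th point of the initial copy to $\seq{0,k}$, and the $k$th point of the copy after $i\in S$ to $q(i)\cat\seq k$. This preserves the order, because all the $q(i)$ have length four. Given $x\in M$, choose a representation $x=f_n(s)$. Working from left to right, move each inessential coordinate to the first unused point in the copy of $\omega$ after the preceding essential coordinate, or in the initial copy if there is none. Each move gives a $\sqsubseteq$-equivalent vertex of $P(I')$. If $s'$ is the resulting tuple, let $u(x)=(n,q[s'])$. Then $u$ is an embedding that carries $\of$ to $\sqsubseteq$. It is a placement because the essential coordinates of $s$ lie in $S_{\rank x}$.
\end{proof}

\section{Proving the embedding theorems}\label{S.main}

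\begin{proof}[Proof of main theorem \ref{M1}]
If $M$ is countable, it has a monotone placement with every $d_n=0$. If $M$ is an Ehrenfeucht--Mostowski model of $\ZFC$, it has a monotone placement by lemma \ref{L.EM}. In both cases theorem \ref{T.trace} gives a monotone tracing of $M$ in itself, and theorem \ref{T.collapse} gives the embedding.
\end{proof}

\begin{proof}[Proof of main theorem \ref{M4}]
If $j:M\to N$ is an embedding, then $\alpha\mapsto\rank j(\alpha)$ is order-preserving. Conversely, $M$ has a placement by lemma \ref{L.well} or \ref{L.EM}, so an order-embedding of the ordinals yields an embedding into $L^N$ by theorems \ref{T.trace} and \ref{T.collapse}.

Laver \cite{Lav71} proved that the countable unions of scattered linear orders are well-quasi-ordered: in any infinite sequence of them, some term embeds into a later one. By lemma \ref{L.basic}(3) this applies to the ordinals of patterned set models of $\ZFC$, and hence to the models themselves.
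\end{proof}

I shall use two classical facts about a real $r$; see \cite[\S\S9, 21]{Kan03}. By Silver's theorem, if $r^\sharp$ exists, then $L[r]$ is the Skolem hull of a class of ordinal indiscernibles, and so is an Ehrenfeucht--Mostowski model. By Kunen's theorem, if there is a nontrivial elementary embedding of $L[r]$ into itself, then $r^\sharp$ exists. Patterns give rise to such embeddings.

\begin{lemma}\label{L.measure}
If $M$ is a patterned inner model of $\ZFC$, then every uncountable regular cardinal $\lambda$ is the critical point of an elementary embedding of $M$ into an inner model.
\end{lemma}

\begin{proof}
Apply lemma \ref{L.basic}(2) with $Y=\lambda$, and let $U$ consist of the $x\of\lambda$ in $M$ that contain $y_\xi$ for all large $\xi$. This is an ultrafilter on the subsets of $\lambda$ in $M$, and it contains every final segment of $\lambda$. The intersection of any family of fewer than $\lambda$ members of $U$, whether or not the family is in $M$, contains a tail of the sequence. So the ultrapower of $M$ by $U$, formed with functions in $M$, is well-founded, and the ultrapower map has critical point $\lambda$.
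\end{proof}

\begin{proof}[Proof of main theorem \ref{M2}]
Lemma \ref{L.well} and theorems \ref{T.trace} and \ref{T.collapse} give $(4)\Rightarrow(3)$, with no use of $0^\sharp$. The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate. If $0^\sharp$ exists, then $L$ is patterned, and hence so is every model that embeds into it, which gives $(1)\Rightarrow(4)$. Finally, $L$ satisfies (2), and if it satisfies (4), then $0^\sharp$ exists by lemma \ref{L.measure} and Kunen's theorem.
\end{proof}

\section{Inner models that embed into $L$}\label{S.inner}

\begin{proof}[Proof of main theorem \ref{M3}, statements (1)--(3)]
For (1), if $r^\sharp$ exists, then $L[r]$ embeds into $L$ by main theorem \ref{M1}. The embedding respects rank and inclusion, and if we use least representations it is definable from $r^\sharp$. Conversely, if $0^\sharp$ exists and $L[r]$ embeds into $L$, then $L[r]$ is patterned. The embedding of lemma \ref{L.measure} fixes $r$ and so maps $L[r]$ to itself. Hence $r^\sharp$ exists.

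For (2), I use the following facts from \cite[\S21]{Kan03} about models $L[U]$ in which $U$ is a normal measure on some $\kappa$. If $0^\dagger$ exists, then some such model is the Skolem hull of a set $X\of\kappa$ and a class $Y$ of ordinals above $\kappa$, where the type of an increasing tuple from $X\cup Y$ depends only on how many entries come from each. Conversely, if some such model has an elementary embedding into itself with critical point above $\kappa$, then $0^\dagger$ exists.

The model in the first fact is patterned: let the color record the Skolem term and the number of its arguments from $X$. So it embeds into $L$. Suppose conversely that an inner model $M$ with a measurable cardinal $\kappa$ embeds into $L$. Then $0^\sharp$ exists, so $M$ is patterned, and so is its submodel $L[U]$, where we take $U\in L[U]$. Apply lemma \ref{L.measure} to $L[U]$ with $\lambda>\kappa$. The resulting embedding fixes $U$ and so maps $L[U]$ to itself. Hence $0^\dagger$ exists.

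For (3), let $U$ be a normal measure on $\kappa$, and let $(N_0,\in,U_0)$ be the transitive collapse of a countable elementary substructure of $(H_{\kappa^+},\in,U)$. I use the standard theory of iterated ultrapowers \cite[\S19]{Kan03}. This structure has well-founded iterates $N_\alpha$, with maps $i_{\alpha\beta}$ and critical points $\kappa_\alpha$. The sets $V_{\kappa_\alpha}^{N_\alpha}$ form an elementary chain, whose union $W$ is an inner model elementarily equivalent to $V_\kappa$. The elements of $W$ are the sets
$$i_{0\alpha}(f)(\kappa_{\gamma_1},\dots,\kappa_{\gamma_n}),\qquad\gamma_1<\dots<\gamma_n<\alpha,$$
where $f:[\kappa_0]^n\to V_{\kappa_0}^{N_0}$ is in $N_0$, and this value does not depend on $\alpha$. There are countably many such $f$, and the $\kappa_\gamma$ with $\gamma<\alpha$ are indiscernible in $N_\alpha$ over the range of $i_{0\alpha}$. So $W$ is an Ehrenfeucht--Mostowski model, and main theorem \ref{M1} applies.
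\end{proof}

These examples are all generated from countable objects. To prove statement (4), I need patterned inner models that carry a proper class of arbitrary information. They will be generic extensions of $L$. The technique of building generics between consecutive Silver indiscernibles is well known; see Friedman \cite[chapter 3]{Fri00}.

Assume that $0^\sharp$ exists. Let $I=\{i_\alpha\mid\alpha\in\Ord\}$ be the class of Silver indiscernibles, in increasing order, and let $\kappa^*$ denote the next indiscernible after $\kappa$. Each $\kappa\in I$ is Mahlo in $L$ and satisfies $L_\kappa\prec L$. Every order-preserving map $I\to I$ extends to an elementary embedding $L\to L$ fixing $L_{i_0}$ pointwise. The indiscernibles are \emph{remarkable}: if $\tau$ is a Skolem term, $s<s'$ are tuples from $I$ and $\tau(s,s')\in L_{\min s'}$, then the value is unchanged when $s'$ is replaced by any other tuple from $I$ above $s$.

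In $L$, let $\PP$ be the Easton-support product of $\mathrm{Add}(\alpha^+,1)$ over the inaccessible cardinals $\alpha$. For $\kappa\in I$, let $\PP_\kappa=\PP\cap L_\kappa$ be the part below $\kappa$, and let $\Q_\kappa$ be the part on $[\kappa,\kappa^*)$. In $L$, the forcing $\PP_\kappa$ is $\kappa$-c.c.\ and $\Q_\kappa$ is ${\leq}\kappa$-closed. By Easton's theorem, forcing with $\PP$ over $L$ preserves $\ZFC$, cofinalities and the $\mathrm{GCH}$ \cite[chapter 15]{Jec03}.

By remarkability, every constructible subset of $\Q_\kappa$ has the form $\tau(s,\kappa,\kappa^*,s')$, where $s\of\kappa$ is finite and $s'$ consists of the next finitely many indiscernibles after $\kappa^*$. Enumerate the Skolem terms, with their variables so divided, as $\tau_n$. Let $D_n(\kappa)$ be the intersection of those sets $\tau_n(s,\kappa,\kappa^*,s')$ that are dense open in $\Q_\kappa$, as $s$ varies. This is a constructible family of size at most $\kappa$ in $L$, so $D_n(\kappa)$ is dense open.

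For $w\in2^{<\omega}$, define $p_w(\kappa)\in\Q_\kappa$ recursively. Begin with the trivial condition, and let $p_{w\cat0}(\kappa)$ and $p_{w\cat1}(\kappa)$ be the $<_L$-least pair of incompatible extensions of $p_w(\kappa)$ in $D_{|w|}(\kappa)$. The definition is uniform in $\kappa$ and the next finitely many indiscernibles, and $p_w(\kappa)\in L_{\kappa^*}$. So by remarkability there are terms $\sigma_w$ such that
\begin{equation}\label{E.uniform}
p_w(\kappa)=\sigma_w(\kappa,s')
\end{equation}
for every $\kappa\in I$ and every tuple $s'$ from $I$ above $\kappa$ of the appropriate length.

Fix an $L$-generic $G_0\of\PP_{i_0}$, which exists because $\PP_{i_0}$ has only countably many constructible subsets. For any class function $B:I\to2^\omega$, let $G^B$ be the filter generated by $G_0$ and the conditions $p_{B(\kappa)\upharpoonright n}(\kappa)$, for $\kappa\in I$ and $n<\omega$. Then $G^B\cap\PP_\kappa$ is $L$-generic for every $\kappa\in I$, by induction. At the step from $\kappa$ to $\kappa^*$, the filter $G^B\cap\Q_\kappa$ is $L$-generic by construction. It adds no subsets of $\PP_\kappa$, so the two filters are mutually generic. At a limit $\kappa$, every constructible maximal antichain of $\PP_\kappa$ lies in an earlier stage, by the chain condition. Since $L_\kappa\prec L$ for $\kappa\in I$, the filter $G^B$ meets every dense class definable in $L$. Thus
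$$M_B=\bigcup_{\kappa\in I}L[G^B\cap\PP_\kappa]$$
is an inner model of $\ZFC$.

\begin{theorem}\label{T.generic}
The model $M_B$ embeds into $L$ if and only if $B$ has countable range.
\end{theorem}

\begin{proof}
By main theorem \ref{M2}, we must determine when $M_B$ is patterned.

Suppose that the range is countable. Every $x\in M_B$ is the value of a name $\tau(s)$, where $\tau$ is a Skolem term and $s\of I$. By adding a dummy argument we may assume that $\tau(s)\in L_{\max s}$. Take the least such representation. Give $x$ the support $s$, and let its color record $\tau$ and the tuple of values of $B$ on $s$. There are countably many colors.

Suppose that $x$ and $y$ are represented by $\tau(s)$ and $\tau'(s')$. Let $\pi:L\to L$ be induced by an order-preserving map of $I$ that sends $\{i_0,\dots,i_k\}$ onto $s\cup s'$. Let $\bar s$ and $\bar s'$ be the preimages of $s$ and $s'$, and let $C=B\circ\pi\upharpoonright I$. By \eqref{E.uniform} we have $\pi(p_w(\kappa))=p_w(\pi(\kappa))$, and hence $\pi[G^C]\of G^B$. Now $\tau(\bar s)$ and $\tau'(\bar s')$ are $\PP_{i_k}$-names, so some $p\in G^C\cap\PP_{i_k}$ decides the statement $\tau(\bar s)\in\tau'(\bar s')$. Then $\pi(p)\in G^B$ decides $\tau(s)\in\tau'(s')$ in the same way. But $\bar s$, $\bar s'$ and $G^C\cap\PP_{i_k}$ are determined by the two colors and $\tp(s,s')$. So these data determine whether $x\in y$, and $M_B$ is patterned.

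Suppose instead that $B$ takes uncountably many values below some $\theta\in I$. For $w\in2^{<\omega}$, choose a tuple $s'$ from $I$ above $\theta$ of the appropriate length, and let
$$X_w=\{\alpha<\theta\mid\sigma_w(\alpha,s')\in G^B\cap\PP_\theta\}\in M_B.$$
For $\kappa\in I\cap\theta$, we have $\kappa\in X_w$ if and only if $w$ is an initial segment of $B(\kappa)$. So the countable set $X=\{X_w\mid w\in2^{<\omega}\}$ has uncountably many subsets of the form $\{y\in X\mid\kappa\in y\}$. By lemma \ref{L.basic}(1), $M_B$ is not patterned.
\end{proof}

In particular, two extensions of $L$ by the same forcing, both having the cardinals and the continuum function of $L$, can differ as to whether they embed into $L$.

\begin{proof}[Proof of main theorem \ref{M3}, statement (4)]
By global choice there is a class $A\of\Ord$ such that every set belongs to some $L[A\cap\alpha]$. Let $B(i_\alpha)$ be constantly $1$ if $\alpha\in A$ and constantly $0$ otherwise. By theorem \ref{T.generic}, the model $M=M_B$ embeds into $L$. The indiscernibles and the conditions $p_w(\kappa)$ are definable in $L[0^\sharp]$, and $\xi\in A$ if and only if $p_{\seq1}(i_\xi)\in G^B$. So $A\cap\alpha$ is constructible from $0^\sharp$ and the set $G^B\cap\PP_{i_\alpha}\in M$. Thus every set is constructible from $0^\sharp$ and an element of $M$, which is to say that $V=M[0^\sharp]$.
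\end{proof}

\section{Questions}

The characterization in main theorem \ref{M2} depends on $0^\sharp$. Without it, no inner model is patterned, since each of them includes $L$. Tracings still suffice for embeddings in that case, but I have no structural account of when they exist.

\begin{question}
If $0^\sharp$ does not exist, is there a comparable description of the transitive models that embed into their own constructible universe?
\end{question}

The preservation of inclusion in theorem \ref{T.trace} used the transitivity of $\sqsubseteq$ on all of $P(J)$, including the vertices that represent no set. I have established this only for the patterns of Ehrenfeucht--Mostowski models.

\begin{question}
Does every patterned model $M$ of $\ZFC$ have an embedding into $L^M$ that respects inclusion?
\end{question}

\begin{thebibliography}{FGH17}

\bibitem[Bar75]{Bar75} J. Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.

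\bibitem[EM56]{EM56} A. Ehrenfeucht and A. Mostowski, Models of axiomatic theories admitting automorphisms, \emph{Fund. Math.} 43 (1956), 50--68.

\bibitem[FGH17]{FGH17} G. Fuchs, V. Gitman and J. D. Hamkins, Incomparable $\omega_1$-like models of set theory, \emph{Math. Log. Q.} 63 (2017), 66--76. arXiv:1501.01022.

\bibitem[Fri00]{Fri00} S. D. Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.

\bibitem[Ham13]{Ham13} J. D. Hamkins, Every countable model of set theory embeds into its own constructible universe, \emph{J. Math. Log.} 13 (2013), 1350006. arXiv:1207.0963.

\bibitem[Ham15]{Ham15} J. D. Hamkins, Embeddings of the universe into the constructible universe, current state of knowledge, talk at the CUNY Set Theory Seminar, 2015.

\bibitem[Ham22]{Ham22} J. D. Hamkins, Pseudo-countable models, 2022. arXiv:2210.04838.

\bibitem[Jec03]{Jec03} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

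\bibitem[Kan03]{Kan03} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem[Lav71]{Lav71} R. Laver, On Fra\"\i ss\'e's order type conjecture, \emph{Ann. of Math.} 93 (1971), 89--111.

\bibitem[She10]{She10} S. Shelah, General non-structure theory, 2010. arXiv:1011.3576.

\end{thebibliography}

\end{document}
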